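\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\dl}{\mathfrak{l}}
\newcommand{\il}{\overline{\mathfrak{l}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
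\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SL}{SL}

\title[Sharp bounds for initial logarithmic Lie algebras]{Sharp bounds for the completely reducible part of initial logarithmic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Granger and Schulze linearized the completely reducible part of the Lie algebra of logarithmic vector fields along a hypersurface singularity.
We sharpen their structure theorem by bounding this part in terms of the order $k\ge3$ and the dimension $d$ of the singular locus alone.
Its rank is at most $d+\lfloor d/(k-2)\rfloor+1$, and this value occurs for all $k$ and $d$.
Its Levi factor involves at most $2d(\log_{k-1}d+4)$ of the coordinates, and this bound is asymptotically sharp for every $k$.
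Singularities of order two are reduced to this case.

For a prescribed representation of a semisimple Lie algebra, we determine the least dimension of the singular locus of an invariant function of order at least $k$, up to an additive constant that does not depend on the multiplicities in the representation.
\end{abstract}

\maketitle

\section{Size of the completely reducible part}\label{s1}

Let $D\subset(\CC^n,0)$ be defined by a reduced power series $f$ of order at least $2$ in $\sO=\CC\{x_1,\dots,x_n\}$.
Write $\mm$ for the maximal ideal, $\wh\sO$ for the completion, and
\[
V:=(\mm/\mm^2)^*,\quad d:=\dim\Sing D,\quad\dl_D:=\{\theta\in\Der_\CC\sO\mid\theta(f)\in\sO f\}.
\]
As in \cite{GS09}, products with a smooth factor are excluded throughout by the hypothesis
\begin{equation}\label{noprod}
\dl_D\subset\mm\cdot\Der_\CC\sO.
\end{equation}
It carries over to formal logarithmic vector fields, since these form the completion of $\dl_D$.
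It holds whenever the partial derivatives of the initial form of $f$ are linearly independent, as one sees from the terms of degree $\ord f-1$ in $\theta(f)$.

The initial logarithmic Lie algebra $\il_D=\dl_D/\mm\dl_D$ maps onto the Lie algebra $\dl_{D,0}$ of linear parts of elements of $\dl_D$, which acts on $V$.
We start from the structure theorem of Granger and Schulze, which extends \cite[Thm.~5.4]{GS06}.

\begin{Theorem}[{\cite[\S2]{GS09}}]\label{GS}
In suitable formal coordinates there is a Lie algebra $\fs\oplus\dd$ of linear logarithmic vector fields with the following properties.
The summand $\fs$ maps isomorphically onto Levi factors of $\il_D$ and of $\dl_{D,0}$.
The summand $\dd$ is simultaneously diagonalizable and commutes with $\fs$.
Finally, $\dl_{D,0}=\fs\oplus\dd\oplus\nn_0$ for an ideal $\nn_0$ of nilpotent endomorphisms.
\end{Theorem}

Two numbers measure the completely reducible part $\fs\oplus\dd$.

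\begin{Definition}
With $\hh$ a Cartan subalgebra of $\fs$, set
\[
s_D:=\dim(\hh\oplus\dd),\qquad N_D:=\dim(\fs\cdot V)=n-\dim V^\fs.
\]
\end{Definition}

The rank $s_D$ is the largest dimension of a simultaneously diagonalizable subalgebra of $\dl_{D,0}$.
It is the maximal multihomogeneity of \cite{Sch07}.
The number $N_D$ counts the coordinates needed to write down $\fs$.
It depends only on $D$, because Levi factors are conjugate.

\begin{Example}\label{exrank}
Given $k\ge3$ and $d\ge0$, write $d=p(k-2)+c$ with $0\le c<k-2$, and let
\[
f=w_1^k+w_2^k+\sum_{i=1}^px_{i,1}\cdots x_{i,k}+\sum_{j=1}^cy_j^{k-1}z_j.
\]
The critical locus of $f$ is the product of those of the summands, so it has dimension $d\le n-2$.
Thus $f$ is reduced, and \eqref{noprod} holds.
The diagonal vector fields for which all monomials of $f$ have the same weight form a space of dimension $p(k-1)+c+1$.
Hence $s_D\ge d+\lfloor d/(k-2)\rfloor+1$.
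\end{Example}

Our main result, Theorem~\ref{main}, is a quantitative form of Theorem~\ref{GS}.
For $k=\ord D\ge3$ it states that, whatever $n$ is,
\begin{equation}\label{bounds}
s_D\le d+\Big\lfloor\frac d{k-2}\Big\rfloor+1,\qquad N_D\le2d\,(\log_{k-1}d+4).
\end{equation}
Here and below the last expression is read as $0$ if $d=0$.
For $\ord D=2$ the theorem identifies $\fs$ in terms of the splitting lemma, a point left open in \cite[\S4]{GS09}.

The first bound in \eqref{bounds} is attained by Example~\ref{exrank}.
The logarithm in the second one cannot be removed.
In Section~\ref{s4} we construct, for every $k\ge3$, singularities with $N_D\sim2d\log_{k-1}d$ as $d\to\infty$.

Granger and Schulze applied Theorem~\ref{GS} to bound $d$ from below by the dimension of certain coordinate subspaces of $\Sing D$, see \cite[\S4]{GS09}.
Their bound can stay equal to $1$ while $N_D$ tends to infinity.
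In Theorem~\ref{rep} we replace it by one that is optimal for every representation, up to an explicit additive constant.
The comparison, which includes a necessary correction of a sign, is made in Remark~\ref{compare}.

For isolated singularities, \eqref{bounds} reads $s_D\le1$ and $\fs=0$.
This case is known, see \cite{Sai71} and \cite[\S\S1, 4]{GS09}.
The symmetries of homogeneous singularities with $d=1$ were studied in detail by du Plessis and Wall \cite{dPW07a,dPW07b}.
Our lower bound for $d$ counts the partial derivatives that survive on a linear subspace.
This device is familiar from criteria for quasismoothness \cite{IF00} and for stability \cite{Ben14}.
The bound for $s_D$ rests on a theorem of Dobbins \cite{Dob15} on convex polytopes.
The convergence of the coordinates in Theorem~\ref{GS}, treated in \cite[\S3]{GS09} by means of \cite{HM89}, plays no role here, since $d$, $s_D$ and $N_D$ are formal invariants.

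\section{A quantitative structure theorem}\label{s2}

Let $\rho$ be the rank of the Hessian of $f$ at the origin.
Set $\fo_\rho=\so_\rho(\CC)$ if $\rho\ge3$, and $\fo_\rho=0$ otherwise.

\begin{Theorem}\label{main}
The coordinates $(y,z)=(y_1,\dots,y_{n-\rho},z_1,\dots,z_\rho)$ in Theorem~\ref{GS} and a formal equation $f$ of $D$ can be chosen such that $\fs\oplus\dd$ preserves the span of the $y_i$, the span of the $z_i$ and the line $\CC f$, and
\[
f=f'(y)+z_1^2+\cdots+z_\rho^2,\qquad k:=\ord f'\ge3.
\]
Here $f'\ne0$ unless $\rho=n$, in which case we put $k=3$.
Moreover:
\begin{enumerate}[\rm(a)]
\item We have $\fs=\fs'\oplus\fo_\rho$, where $\fs'$ is a Levi factor of the Lie algebra of linear parts of the vector fields in $y$ that preserve the ideal $(f')$.
\item We have $s_D\le\lfloor\rho/2\rfloor+d+\lfloor d/(k-2)\rfloor+1$.
\item We have $\dim(\fs'\cdot V)\le2d\,(\log_{k-1}d+4)$.
\end{enumerate}
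\end{Theorem}

The series $f'$ need not be reduced.
For any formal power series $g$ of order at least $2$, let $\sigma(g)$ be the dimension of its critical locus, that is, of the quotient by the ideal of its partial derivatives.
As $g$ lies in the radical of this ideal, we have $d=\sigma(f)=\sigma(f')$ in the situation of the theorem.
From now on we abbreviate
\[
\kappa:=k-1\ge2.
\]

Part (c) is proved in Section~\ref{s3}.
For part (b) we need the following fact.

\begin{Lemma}\label{polytope}
An $r$-dimensional convex polytope $P$ containing $0$ has a point $\ell$ that lies on a face of dimension at most $r/\kappa$ and satisfies $-\ell\in(\kappa-1)P$.
\end{Lemma}

\begin{proof}
By \cite[Thm.~1]{Dob15}, every point of a polytope of dimension $\kappa r$ is the barycenter of $\kappa$ points on faces of dimension at most $r$.
Apply this to the origin of the product $P^\kappa$, and let $(\ell^1,\dots,\ell^\kappa)$ be one of the points obtained.
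Its negative is the sum of the other $\kappa-1$ points, so $-\ell^i\in(\kappa-1)P$ for all $i$.
It lies on a product of faces $P_1\times\dots\times P_\kappa$ with $\sum\dim P_i\le r$.
Take $\ell=\ell^i$ with $\dim P_i$ minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, except for (c)]
The Lie algebra $\fg=\fs\oplus\dd$ acts completely reducibly on all spaces of homogeneous polynomials and of homogeneous vector fields.
It preserves the line spanned by the initial form of $f$, and acts on it by a character $\chi$ with $\chi(\fs)=0$.
Let $\Pi$ be the projection of $\wh\sO$ onto the $\chi$-eigenspace along the other isotypic components, defined degree by degree.
It preserves the $\fg$-stable ideals $(f)+\wh\mm^j$, and hence their intersection $(f)$.
As $\Pi f$ and $f$ have the same initial form, $\Pi f$ generates $(f)$.
So we may assume that $\theta(f)=\chi(\theta)f$ for all $\theta\in\fg$.

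The radical of the quadratic part $q$ of $f$ is a $\fg$-submodule of $V$.
Choosing a $\fg$-stable complement, we obtain linear coordinates $(y,z)$ such that $q=\sum z_i^2$ and the spans of $y$ and of $z$ are $\fg$-stable.
Suppose that $j\ge3$ and that the terms of $f-q$ of degree less than $j$ do not involve $z$.
Write the part of degree $j$ as $f_j(y,0)+g$.
Then $g$ lies in the degree $j$ part $(z)_j$ of the ideal $(z)$, and $\fg$ acts on $g$ by $\chi$.

Let $X$ be the $\fg$-module of vector fields $\xi=\sum\xi_i\p_{z_i}$ with all $\xi_i$ homogeneous of degree $j-1$.
Since $\theta(\xi(q))=[\theta,\xi](q)+\chi(\theta)\xi(q)$, the map $\xi\mapsto\xi(q)$ is a surjection of $\fg$-modules $X\otimes\chi\to(z)_j$.
By complete reducibility, $g=\xi(q)$ for some $\xi\in X$ commuting with $\fg$.
The substitution $z_i\mapsto z_i-\xi_i$ is $\fg$-equivariant, removes $g$, and does not affect lower degrees.
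The composition of these substitutions over all $j$ converges formally and yields $f=f'(y)+q$.
By \eqref{noprod},
\begin{equation}\label{allvar}
\p f'/\p y_i\ne0\quad\text{for all $i$, also after any linear change of $y$.}
\end{equation}
In particular, $f'\ne0$ if $\rho<n$.

(a) If a vector field $\theta$ in $y$ satisfies $\theta(f')=uf'$, then $\theta+\frac u2\sum z_i\p_{z_i}$ is logarithmic along $D$.
So these $\theta$ vanish at the origin, and their linear parts form a Lie algebra $\dl_0'$ with $[\dl_0',\dl_0']\subset\dl_{D,0}$.
The restrictions of $\fs$ to $y$ and to $z$ are semisimple and annihilate $f'$ and $q$ respectively.
The first therefore lies in a Levi factor $\fs'$ of $\dl_0'$, and the second in $\fo_\rho$.
This gives
\[
\fs\subset\fs'\oplus\fo_\rho\subset\dl_{D,0}.
\]
The middle term is semisimple, and the Levi factor $\fs$ is a maximal semisimple subalgebra of $\dl_{D,0}$.
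Hence $\fs=\fs'\oplus\fo_\rho$.
Note that this implies $\fs'(f')=0$.

(b) Choose $y$ such that $\hh\oplus\dd$ acts diagonally on it.
Let $\Lambda$ be the real vector space of all real vectors $\ell$ for which $\sum\ell_iy_i\p_{y_i}$ annihilates $f'$, and let $r=\dim\Lambda$.
It is cut out by the equations $\sum\alpha_i\ell_i=0$, where $y^\alpha$ runs through the monomials of $f'$.
Restriction to $y$ maps $(\hh\oplus\dd)\cap\ker\chi$ to $\Lambda\otimes\CC$, and the kernel is a diagonalizable subalgebra of $\so_\rho(\CC)$.
Thus
\[
s_D\le1+r+\lfloor\rho/2\rfloor.
\]

Consider $P=\{\ell\in\Lambda\mid\ell_i\le1\text{ for all }i\}$.
By \eqref{allvar}, each $y_i$ divides a monomial $y^\alpha$ of $f'$, and then $\ell_i\ge-|\alpha|$ on $P$.
So $P$ is a polytope of dimension $r$ containing $0$.
Take $\ell$ as in Lemma~\ref{polytope} and put $I=\{i\mid\ell_i=1\}$.
Then
\[
|I|\ge r-r/\kappa,\qquad\ell_j\ge1-\kappa\quad\text{for all }j.
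\]
A monomial $y_jy^\beta$ with $\beta$ supported in $I$ and $|\beta|\ge\kappa$ has $\ell$-weight at least $1$, so it does not occur in $f'$.
As $\ord f'\ge\kappa+1$, all partial derivatives of $f'$ vanish on the subspace $\{y_j=0\mid j\notin I\}$.
Therefore $d\ge|I|\ge r(\kappa-1)/\kappa$, that is, $r\le d+d/(k-2)$.
\end{proof}

\section{Singular loci of invariant functions}\label{s3}

In this section $V$ is any finite dimensional module over a semisimple Lie algebra $\fs$, and $k\ge3$.

\begin{Definition}
For a linear subspace $U\subset V$, let $\Gamma_k(U)\subset V^*$ be the sum of the spaces $\phi(U^{\otimes l})$ over all $l\ge k-1$ and all $\phi\in\Hom_\fs(V^{\otimes l},V^*)$.
Set
\[
\delta_k(V):=\max_U\big(\dim U-\dim\Gamma_k(U)\big).
\]
Let $\mu_k(V)$ be the minimum of $\sigma(f)$ over all $\fs$-invariant formal power series $f$ on $V$ of order at least $k$.
Let $c(V)=\sum(\dim S)^2$, where $S$ runs through the isomorphism classes of simple submodules of $V$.
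\end{Definition}

By Section~\ref{s2}, a singularity $D$ of order $k$ has an $\fs$-invariant formal equation.
Hence $\dim\Sing D\ge\mu_k(V)$ for its tangent space $V$.

\begin{Theorem}\label{rep}\mbox{}
\begin{enumerate}[\rm(a)]
\item For every invariant $f$ of order at least $k$ and every subspace $U\subset V$,
\[
\sigma(f)\ge\dim U-\dim\Gamma_k(U).
\]
The inequality is strict if the right hand side is positive and $U$ contains no nonzero submodule.
\item We have $\delta_k(V)\le\mu_k(V)\le\delta_k(V)+c(V)$.
\item More generally, $0\le\mu_k(V^{\oplus a})-a\,\delta_k(V)\le c(V)$ for all $a\ge1$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{compare}
Let $W$ be the set of weights of $V$.
For $C\subset W$, let $V_C$ be the sum of the corresponding weight spaces, and let $C^*$ consist of those $\alpha\in W$ for which $-\alpha$ is a sum of at least $k-1$ elements of $C$.
Comparing weights gives $\dim\Gamma_k(V_C)\le\dim V_{C^*}$, and so
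\begin{equation}\label{weights}
\sigma(f)\ge\dim V_C-\dim V_{C^*}.
\end{equation}
\begin{enumerate}[(1)]
\item The argument of \cite[\S4]{GS09} proves the case $C^*=\emptyset$ of \eqref{weights}.
The statement in the arXiv version has $\alpha$ in place of $-\alpha$.
This is harmless if $W=-W$, but not in general.
For the $3\times3$ determinant and $\fs=\sll_3\oplus\sll_3$, no sum of two or more weights of entries in the first two rows lies in $W$.
These entries span a space of dimension $6$, while $d=5$.
\item Let $\fs=\sll_2$, $k=3$, and let $V$ be the sum of $a$ copies of the binary quadrics and one copy of the binary quartics.
The only nonempty sets with $C^*=\emptyset$ are $\{4\}$ and $\{-4\}$, and they give $\sigma(f)\ge1$.
Theorem~\ref{rep}(a) with $U=V_{\{2,4\}}$ gives $\sigma(f)\ge a+2$.
\item For the discriminant of binary cubics, the motivating example of \cite{GS09}, the bound obtained there is $1$.
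Theorem~\ref{rep}(a) with $k=4$ and $U=V_{\{1,3\}}$ gives the true value $d=2$.
\end{enumerate}
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{rep}]
(a) The homogeneous parts of the gradient $\nabla f$ are equivariant polynomial maps $V\to V^*$ of degree at least $k-1$.
By polarization they map $U$ into $\Gamma_k(U)$.
So the critical locus meets $U$ in a formal subscheme defined by $\dim\Gamma_k(U)$ equations, and Krull's height theorem gives the inequality.

Suppose that equality holds with $\sigma(f)>0$.
Then $U$ contains an irreducible component $Y$ of the critical locus of positive dimension.
The ideal of the partial derivatives of $f$ is $\fs$-stable.
In a Noetherian ring containing $\mathbb Q$, a derivation that preserves an ideal also preserves its minimal primes \cite{Sei67}.
Hence the Zariski tangent space of $Y$ at $0$ is a nonzero submodule contained in $U$.

(b) It remains to prove the upper bound.
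Write $V=\bigoplus_\lambda S_\lambda\otimes\CC^{m_\lambda}$ with pairwise nonisomorphic simple modules $S_\lambda$ of dimension $n_\lambda$, and let $A=\End_\fs(V)$.
A vector $v\in V$ is a tuple of $n_\lambda\times m_\lambda$ matrices, say of ranks $r_\lambda$.
Then $\dim Av=\sum r_\lambda m_\lambda$, and $v$ lies in a submodule of dimension $\sum r_\lambda n_\lambda$.
Let $\pi\in A$ be a projection onto this submodule.

The space $\Gamma_k(Av)$ is spanned by vectors $\phi(a_1v\otimes\dots\otimes a_lv)$ with $a_i\in A$ and $l\ge k-1$.
So each of its elements is the value $\Phi(v)$ of an equivariant polynomial map $\Phi\colon V\to V^*$ of order at least $k-1$.
The polynomial
\[
g(x)=\langle\Phi(\pi x),\,x-\pi x\rangle
\]
is invariant of order at least $k$, and $\nabla g(v)=\Phi(v)\circ(1-\pi)$ because $\pi v=v$.
Composition with $1-\pi$ has a kernel of dimension $\sum r_\lambda n_\lambda$ on $V^*$.
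Therefore the gradients at $v$ of the invariant polynomials of order at least $k$ form a space of dimension at least
\begin{equation}\label{rank}
\dim\Gamma_k(Av)-\sum r_\lambda n_\lambda\ \ge\ \sum r_\lambda(m_\lambda-n_\lambda)-\delta_k(V).
\end{equation}

The $\CC[V]$-module generated by the gradients of all these polynomials is generated by finitely many of them.
So there is a finite dimensional space $\sF$ of such polynomials for which, at every $v$, the rank of the linear map $\sF\ni g\mapsto\nabla g(v)$ is at least \eqref{rank}.
The vectors $v$ with given ranks $r_\lambda$ form a variety of dimension $\sum r_\lambda(m_\lambda+n_\lambda-r_\lambda)$.
The part of $\{(v,g)\in V\times\sF\mid\nabla g(v)=0\}$ above it thus has dimension at most
\[
\dim\sF+\delta_k(V)+\sum r_\lambda(2n_\lambda-r_\lambda)\le\dim\sF+\delta_k(V)+c(V).
\]
Projecting to $\sF$, we find $\sigma(g)\le\delta_k(V)+c(V)$ for general $g\in\sF$.

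(c) Since $\Gamma_k(AU)=\Gamma_k(U)$, the maximum defining $\delta_k$ is attained on a subspace stable under all module endomorphisms.
In $V\otimes\CC^a$ such a subspace has the form $U\otimes\CC^a$, and $\Gamma_k(U\otimes\CC^a)=\Gamma_k(U)\otimes(\CC^a)^*$.
Hence $\delta_k(V^{\oplus a})=a\,\delta_k(V)$.
As $c(V^{\oplus a})=c(V)$, the claim follows from (b).
\end{proof}

Applied to $\fs'$ and $f'$, the next statement completes the proof of Theorem~\ref{main}.

\begin{Proposition}\label{log}
If $f$ is an invariant formal power series on $V$ of order at least $k$ and $d=\sigma(f)$, then $\dim(\fs\cdot V)\le2d\,(\log_\kappa d+4)$.
\end{Proposition}

\begin{proof}
We may assume that $\fs\cdot V\ne0$.
Let $E_i,H_i,F_i$ be Chevalley generators of $\fs$ for the simple roots $\alpha_i$.
Consider the principal $\sll_2$-triple
\[
E=\sum E_i,\quad H=\sum c_iH_i,\quad F=\sum c_iF_i,
\]
where $\alpha_i(H)=2$ and $c_i>0$ for all $i$.
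Let $V_j$ be the eigenspace of $H$ for the eigenvalue $j\in\mathbb Z$, so that $\dim V_j=\dim V_{-j}$.
For real $a>0$ and $U=\bigoplus_{j\ge a}V_j$, the eigenvalues of $H$ on $\Gamma_k(U)$ are at least $\kappa a$.
Theorem~\ref{rep}(a) yields
\begin{equation}\label{window}
\sum_{a\le j<\kappa a}\dim V_j\le d.
\end{equation}

Let $J\ge1$ be the largest eigenvalue of $H$.
At least $J/4$ of the eigenvalues $J,J-2,\dots$ exceed $J/2$.
Taking $a$ slightly larger than $J/2$ in \eqref{window}, we get $J\le4d$, and in particular $d\ge1$.
The positive eigenvalues are therefore covered by at most $\log_\kappa(4d)+1$ intervals $[\kappa^i,\kappa^{i+1})$.
By \eqref{window},
\begin{equation}\label{nonzero}
\sum_{j\ne0}\dim V_j\le2d\,(\log_\kappa d+3).
\end{equation}

To bound $V_0$, choose $T$ in the span of the $H_i$ such that the $\alpha_i(T)$ are distinct.
As $[E_i,F]=c_iH_i$, we have $T=[E',F]$ for some $E'$ in the span of the $E_i$.
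Suppose that $v\in V_0$ and $Ev=E'v=0$.
Then $Fv=0$, since $v$ is a highest weight vector of weight $0$ for the triple, and so $Tv=0$.
Thus all $(\ad T)^jE$ and $(\ad T)^jF$ annihilate $v$.
By Vandermonde's determinant, so do all $E_i$ and $F_i$, whence $v\in V^\fs$.
The map $(E,E')\colon V_0\to V_2\oplus V_2$ therefore has kernel $V^\fs$, and
\[
\dim V_0-\dim V^\fs\le2\dim V_2\le2d
\]
by \eqref{window}.
Adding this to \eqref{nonzero} gives the claim.
\end{proof}

\section{Levi factors involving many variables}\label{s4}

For $k\ge3$, let $N_k(d)$ be the maximum of $N_D$ over all singularities $D$ of order $k$ with $\dim\Sing D\le d$, in any number of variables.

\begin{Theorem}\label{sharp}
For fixed $k\ge3$ and $d\to\infty$,
\[
2d\log_{k-1}d-O(d\log\log d)\le N_k(d)\le2d\log_{k-1}d+8d.
\]
The lower bound is realized by polynomials.
Homogeneous polynomials of degree $k$ realize $N_D\ge d\log_{k-1}d-O(d\log\log d)$.
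\end{Theorem}

\begin{Remark}
Read as a bound for the singular locus, \eqref{bounds} gives
\[
\dim\Sing D\ge\frac{N_D}{2\log_{k-1}N_D+8}\qquad\text{if }\fs\ne0.
\]
By Theorem~\ref{sharp}, the constant $2$ is optimal.
No bound linear in $N_D$ holds, even for cones over projective hypersurfaces.
We do not determine the second order term of $N_k(d)$.
In the homogeneous case our bounds leave a factor of $2$ open.
\end{Remark}

The examples are chains of modules over $G=\SL_2(\CC)$ that nearly fill most of the intervals in \eqref{window}.
Let $R_j$ be the space of polynomials in $t$ of degree at most $j$, regarded as the $G$-module of binary forms of degree $j$ in which $t^s$ has weight $2s-j$.
Multiplication $R_i\otimes R_j\to R_{i+j}$ is equivariant.
So a homogeneous polynomial map $Q\colon\CC^{\kappa b}\to\CC^b$ of degree $\kappa$ induces equivariant maps $R_m^{\kappa b}\to R_{\kappa m}^b$.
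The main point is to show that their zero sets
\[
Y(Q,m):=\{u\in R_m^{\kappa b}\mid Q(u)=0\}
\]
are small, even if $m$ is much larger than $b$.
For this we use the standard degeneration to initial forms, with weights given by a convex function as in the theory of regular subdivisions, see \cite{Stu96}.

\begin{Lemma}\label{degen}
Assign integer weights $\omega_j$ to variables $x_j$.
Let $g_1,\dots,g_p$ be homogeneous polynomials of positive degree, and let $c_i$ be integers such that all monomials of $g_i$ have weight at least $c_i$.
If $g_i^0$ is the part of $g_i$ of weight $c_i$, then
\[
\dim\{g_1=\dots=g_p=0\}\le\dim\{g_1^0=\dots=g_p^0=0\}.
\]
\end{Lemma}

\begin{proof}
The polynomials $\tau^{-c_i}g_i(\tau^{\omega_1}x_1,\tau^{\omega_2}x_2,\dots)$ define a family of cones over the $\tau$-line.
Its fibers for $\tau\ne0$ are isomorphic to the first zero set, and its fiber for $\tau=0$ is the second one.
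The dimension of a cone is its dimension at the vertex, and this is upper semicontinuous in $\tau$.
\end{proof}

\begin{Lemma}\label{curves}
Let $b\ge4$.
A general homogeneous map $Q\colon\CC^{\kappa b}\to\CC^b$ of degree $\kappa$ satisfies
\[
\dim Y(Q,m)\le\kappa\,(m\sqrt b+b)\qquad\text{for all }m\ge0.
\]
Moreover, its values span $\CC^b$, and none of its derivatives in a nonzero constant direction vanishes identically.
\end{Lemma}

\begin{proof}
The last two conditions are open.
They hold if the components of $Q$ are sums of $\kappa$th powers in disjoint groups of $\kappa$ variables.

Put $K=\lceil\sqrt b\rceil$, so that $K+1\le2\sqrt b$.
We first show that a general $Q$ satisfies
\begin{equation}\label{block}
\dim Y(Q,K)\le\kappa b.
\end{equation}
The $u\in R_K^{\kappa b}$ whose components span a subspace $U\subset R_K$ of given dimension $r\ge1$ form a variety of dimension $r\kappa b+r(K+1-r)$.
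The nonzero elements of $U$ have $r$ distinct degrees.
Their $\kappa$-fold products have at least $\kappa(r-1)+1$ distinct degrees, and so span a space of at least this dimension.
Hence $Q(u)=0$ imposes at least $b(\kappa(r-1)+1)$ independent linear conditions on $Q$.
For general $Q$, the solutions $u$ with this value of $r$ therefore form a set of dimension at most
\[
(\kappa-1)b+r(K+1-r)\le(\kappa-1)b+(K+1)^2/4\le\kappa b.
\]
This proves \eqref{block}.

Next we show that, for every $Q$ and every integer $h\ge1$,
\begin{equation}\label{subadd}
\dim Y(Q,hK)\le h\dim Y(Q,K).
\end{equation}
Write $u=\sum_{s=0}^{hK}x_st^s$ with $x_s\in\CC^{\kappa b}$.
For $0\le\nu<h$, set
\[
I_\nu=[\nu K,(\nu+1)K],\qquad u^{(\nu)}=\sum_{s\in I_\nu}x_st^s.
\]
Let $\omega$ be the continuous convex function on $[0,hK]$ with $\omega(0)=0$ and slope $\nu$ on $I_\nu$.
Give the coordinates of $x_s$ the weight $\omega(s)$.

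A monomial in the coefficient of $t^p$ in $Q(u)$ involves indices $s_1,\dots,s_\kappa$ with sum $p$.
By convexity its weight is at least the integer $\kappa\,\omega(p/\kappa)$, with equality exactly if all $s_i$ lie in a common interval of the subdivision.
If $p/\kappa\in I_\nu$, this happens exactly if all $s_i$ lie in $I_\nu$.
Indeed, a common interval contains the mean $p/\kappa$, and if the mean is one of its end points then all $s_i$ equal the mean.
So for $p\in\kappa I_\nu$ the part of weight $\kappa\,\omega(p/\kappa)$ is the coefficient of $t^p$ in $Q(u^{(\nu)})$.

The degenerate system of Lemma~\ref{degen} thus reads $Q(u^{(\nu)})=0$ for all $\nu$.
The injective linear map $u\mapsto(t^{-\nu K}u^{(\nu)})_\nu$ sends its solutions into $Y(Q,K)^h$, which proves \eqref{subadd}.

Finally, $Y(Q,m)\subset Y(Q,hK)$ for $h=\lfloor m/K\rfloor+1\le m/\sqrt b+1$.
Now combine \eqref{block} and \eqref{subadd}.
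\end{proof}

\begin{Proposition}\label{chain}
Let $a\ge4$, $m\ge1$ and $L\ge2$ be integers with $\eps:=4/\sqrt a+2/m\le1$, and put $M=am\kappa^L$.
For some $n\ge2(L+1)M$ there are singularities $D,D_0\subset(\CC^n,0)$ of order $k$, defined by reduced polynomials and satisfying \eqref{noprod}, such that $D_0$ is homogeneous, $N_D=N_{D_0}=n$, and
\[
\dim\Sing D\le(1+\eps)M+1,\qquad\dim\Sing D_0\le2(1+\eps)M.
\]
\end{Proposition}

\begin{proof}
For $0\le i\le L$, set $a_i=a\kappa^{L-i}$ and $m_i=m\kappa^i$, so that $a_im_i=M$.
Let
\[
V=\bigoplus_{i=0}^LR_{2m_i}^{a_i},\qquad V^+=\bigoplus_{i=0}^L\big(t^{m_i+1}R_{m_i-1}\big)^{a_i}.
\]
Then $n=\dim V\ge2(L+1)M$, and $V^+$ is the sum of the weight spaces of positive weight.
For $i<L$ choose $Q_i\colon\CC^{a_i}\to\CC^{a_{i+1}}$ as in Lemma~\ref{curves}.
Using nondegenerate invariant bilinear forms on the summands of $V$, define the invariant form of degree $k$
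\[
f_0(u_0,\dots,u_L)=\sum_{i=0}^{L-1}\langle Q_i(u_i),u_{i+1}\rangle.
\]

Let $Z\subset V$ be the critical locus of $f_0$.
Differentiating with respect to $u_{i+1}$, we obtain on $Z$ equations
\[
Q_i(u_i)+P_i(u_{i+1},u_{i+2})=0,\qquad0\le i<L,
\]
where $P_i$ has degree $\kappa-1$ in $u_{i+1}$ and degree $1$ in $u_{i+2}$, and $P_{L-1}=0$.
Give the coordinates of $u_i$ the weight $i$.
Then $Q_i(u_i)$ has weight $\kappa i$, and $P_i$ has the larger weight $\kappa(i+1)+1$.
By Lemma~\ref{degen}, applied on $V^+$ and on $V$, we may drop the $P_i$ when bounding dimensions.
We have
\[
\kappa a_{i+1}m_i=M,\qquad\sum_i\frac1{\sqrt{a_i}}\le\frac4{\sqrt a},\qquad\sum_i\frac1{m_i}\le\frac2m.
\]
So Lemma~\ref{curves} gives
\begin{align*}
\dim(Z\cap V^+)&\le M+\sum_{i<L}\dim Y(Q_i,m_i-1)\\
&\le M+\sum_{i<L}\Big(\frac M{\sqrt{a_{i+1}}}+\frac M{m_i}\Big)\le(1+\eps)M,\\
\dim Z&\le2M+\frac M{m_L}+\sum_{i<L}\Big(\frac{2M}{\sqrt{a_{i+1}}}+\frac M{m_i}\Big)\le2(1+\eps)M.
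\end{align*}
We take $D_0=\{f_0=0\}$.

Let $g_1,\dots,g_p$ be homogeneous generators of $\CC[V]^G$ of positive degree.
Their common zero set is the null cone $\sN$, and $\sN=G\cdot V^+$ by the Hilbert--Mumford criterion.
The linear system spanned by $f_0$ and the $g_j^{k+1}$ has base locus $\sN$.
By Bertini's theorem, for general constants $\gamma_j$ the polynomial
\[
f=f_0+\sum_j\gamma_jg_j^{k+1}
\]
defines a hypersurface $D$ that is smooth outside $\sN$.
On $\sN$ we have $\nabla f=\nabla f_0$.
Hence $\Sing D=Z\cap\sN=G\cdot(Z\cap V^+)$.
The set $Z\cap V^+$ is stable under a Borel subgroup, which has codimension $1$ in $G$.
It follows that $\dim\Sing D\le(1+\eps)M+1$.
Both singular loci have dimension at most $4M\le n-2$, so $f$ and $f_0$ are reduced.

The initial form of $f$ is $f_0$.
To verify \eqref{noprod} for $D$ and $D_0$, suppose that the derivative of $f_0$ in a direction $v=(v_0,\dots,v_L)$ vanishes.
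Separating multidegrees in $u_0,\dots,u_L$, we find for $i<L$ that the derivative of $Q_i(u_i)$ in the direction $v_i$ vanishes, and that $\langle Q_i(u_i),v_{i+1}\rangle=0$ for all $u_i$.
Evaluating the first identity at each $t\in\CC$ gives $v_i(t)=0$ by Lemma~\ref{curves}.
The values $Q_{L-1}(u_{L-1})$ span a submodule of $R_{2m_L}^{a_L}$ that contains all constant vectors, so they span the whole module.
The second identity now gives $v_L=0$.
Thus $v=0$.

Finally, $\sll_2(\CC)$ annihilates $f$ and $f_0$ and has no nonzero invariant vector in $V$.
It lies in a Levi factor of $\dl_{D,0}$ and in one of $\dl_{D_0,0}$.
Hence $N_D=N_{D_0}=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The upper bound is Theorem~\ref{main}(c).
For large $d$, put $m=\lceil\log d\rceil$, let $L$ be the largest integer with $m^3\kappa^L\le d/2$, and set
\[
a=\Big\lfloor\frac{d-1}{(m+6)\kappa^L}\Big\rfloor.
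\]
As $(d-1)/(m+6)\ge d/(2m)$ for large $d$, we have $a\ge m^2$, and hence $\eps\le6/m$.
So Proposition~\ref{chain} applies, with
\[
(1+\eps)M\le(m+6)\,a\,\kappa^L\le d-1.
\]
It provides $D$ with $\dim\Sing D\le d$.
On the other hand,
\[
M\ge\Big(1-\frac1{m^2}\Big)\frac{m\,(d-1)}{m+6}=d-O\Big(\frac d{\log d}\Big),\qquad L+1>\log_\kappa\frac d{2m^3}.
\]
Therefore $N_D\ge2(L+1)M\ge2d\log_\kappa d-O(d\log\log d)$.
For the homogeneous case, replace $d$ by $\lfloor d/2\rfloor$ in the choice of $m$, $L$ and $a$, and take $D_0$.
\end{proof}

\end{document}
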